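\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Exact criteria for strong solutions of}
\medskip
\centerline{\Large\bf stochastic equations with jumps}
\bigskip

{\narrower{\narrower

\noindent\textit{Abstract.} We determine which moduli of continuity guarantee pathwise uniqueness for real-valued stochastic equations whose compensated jumps preserve order. The test contains the criteria of Yamada--Watanabe, Li--Mytnik and Li--Pu, and for concave moduli it is also necessary. The critical H\"older exponent turns out to depend on the lower index of the jump measure. When a spectrally positive L\'evy noise acts through a continuous non-decreasing coefficient, no modulus is needed for that coefficient: uniqueness is decided by integral tests at no more than two points.

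\smallskip
\noindent\textit{Mathematics subject classifications (2020).} Primary: 60H10, 60H20; Secondary: 60G51, 60J55.

\smallskip
\noindent\textit{Keywords:} Pathwise uniqueness, strong solution, modulus of continuity, local time, spectrally positive L\'evy process.

\par}\par}

\section{Introduction}

By the theorem of Yamada and Watanabe \cite{YW}, a one-dimensional It\^o equation with Lipschitz drift has at most one solution when the modulus of continuity $\rho$ of its diffusion coefficient satisfies $\int_{0+}\rho(y)^{-2}dy=\infty$. The corresponding condition for
\begin{equation}\label{1.1}
dx(t)=F(x(t-))\,dL_t
\end{equation}
depends on the L\'evy process $L$. In the symmetric $\alpha$-stable case, $1<\alpha<2$, Komatsu \cite{K82} and Bass \cite{B03} obtained it with $\rho^{-\alpha}$ in place of $\rho^{-2}$. Bass, Burdzy and Chen \cite{BBC} showed that the resulting H\"older exponent $1/\alpha$ cannot be lowered.

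Less is needed when $L$ has only positive jumps and $F$ is non-decreasing. Building on Fu and Li \cite{FL}, Li and Mytnik \cite{LM} proved that for spectrally positive $\alpha$-stable noise it suffices to have
\begin{equation}\label{1.2}
\int_{0+}\rho(y)^{-\alpha/(\alpha-1)}dy=\infty .
\end{equation}
Their main theorem concerns a general equation driven by a Brownian motion and Poisson random measures. For H\"older jump coefficients it requires an exponent $p>1-1/\bar\alpha$, or $p=1/2$ if $\bar\alpha=2$, where $\bar\alpha$ is an upper index of the jump measure. Li and Pu \cite{LP} relaxed the monotonicity assumption and kept these exponents. Fournier \cite{F13} treated asymmetric stable noises, and Takeuchi and Tsukada \cite{TT} treated stable-like ones. Discontinuous coefficients are allowed in \cite{XZZ}, where the Brownian part is non-degenerate and the jumps are summable. The non-uniqueness found in \cite{BDMZ} is caused by a H\"older drift and does not bear on the necessity of the conditions in \cite{LM}.

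We replace those conditions by exact ones, in two ways. First, for the general equation we give a test on the moduli of continuity which implies strong existence and pathwise uniqueness (Theorem~\ref{th2.2}). The jumps need only preserve order, and the modulus may depend on the jump mark in any way. Whenever concave moduli fail the test, uniqueness fails for some equation with those moduli (Theorem~\ref{th2.3}). For moduli of the form used in \cite{LM} the test is an explicit integral. It shows that the critical H\"older exponent is $1-1/\underline\alpha$, where $\underline\alpha$ is a \emph{lower} index, and it decides the critical case. There are jump measures for which \cite{LM,LP} require the exponent $1/2$, although every positive exponent suffices.

Second, for spectrally positive L\'evy noises we characterize pathwise uniqueness equation by equation, with no modulus for the coefficient of the compensated noise (Theorem~\ref{th4.1}). The simplest case is the following.

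\begin{theorem}\label{th1.1}
Let $L$ be a centered, spectrally positive $\alpha$-stable process with $1<\alpha<2$. Let $F$ be continuous, non-decreasing and of at most linear growth. Equation \eqref{1.1} has a pathwise unique strong solution for every initial value if and only if
\begin{equation}\label{1.3}
\int_{-1}^{1}\frac{|y|^{\alpha-2}}{|F(a+y)|^{\alpha}}\,dy=\infty\qquad\text{for every zero $a$ of $F$.}
\end{equation}
\end{theorem}

Thus uniqueness always holds when $F$ does not change sign. For $F(x)=\sign(x)|x|^p$ with $0<p\le1$, it holds exactly when $p\ge1-1/\alpha$. The optimal replacement for \eqref{1.2} is $\int_{0+}y^{\alpha-2}\rho(y)^{-\alpha}dy=\infty$. For $\rho(y)=y^{1-1/\alpha}|\log y|^\theta$ this allows $\theta\le1/\alpha$, whereas \eqref{1.2} requires $\theta\le1-1/\alpha$. Condition \eqref{1.3} resembles the criteria of Engelbert--Schmidt type for uniqueness in law \cite{Z02}, but it carries the extra weight $|y|^{\alpha-2}$.

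The preprint \cite[Theorem~5 and Corollary~6]{BBO} asserts that order preservation makes any modulus for the jump coefficient unnecessary. Theorem~\ref{th2.3} shows that this is not so for real-valued solutions: small jumps alone can produce local time at zero for the difference of two solutions.

Our test functions are variants of those in \cite{YW,FL,LM}. The reduction to a vanishing local time follows Le~Gall \cite{LG}, and the interpolation between two solutions in Section~\ref{sec4} adapts his proof of Nakao's theorem \cite{N72}. Vanishing perturbations have been used to disprove uniqueness in other settings, for instance in \cite{B14,BMP}.

Section~\ref{sec2} states the results for the general equation, and Section~\ref{sec3} proves them. Section~\ref{sec4} deals with L\'evy noises and contains the proof of Theorem~\ref{th1.1}. We write
\[
D_v\phi(x)=\phi(x+v)-\phi(x)-\phi'(x)v,
\]
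set $1/0=\infty$, and let $C$ denote positive constants that may change from line to line.

\section{Main uniqueness and non-uniqueness results}\label{sec2}

Let $\mu_0$ and $\mu_1$ be $\sigma$-finite measures on Polish spaces $U_0$ and $U_1$. The noise consists of a Brownian motion $B$ and Poisson random measures $N_i$ with intensities $ds\,\mu_i(du)$, $i=0,1$. They are independent and are defined relative to a filtration satisfying the usual hypotheses. With $\tilde N_0$ the compensated measure, we study
\begin{equation}\label{2.1}
\begin{split}
x(t)=x(0)&+\int_0^t\sigma(x(s))\,dB(s)+\int_0^t\!\int_{U_0}g_0(x(s-),u)\tilde N_0(ds,du)\\
&+\int_0^tb(x(s))\,ds+\int_0^t\!\int_{U_1}g_1(x(s-),u)N_1(ds,du).
\end{split}
\end{equation}
The standing assumptions are:
\begin{itemize}
\item $\sigma$ is continuous;
\item $b=b_1-b_2$, where $b_1,b_2$ are continuous and $b_2$ is non-decreasing;
\item $g_0,g_1$ are Borel, and $x\mapsto x+g_0(x,u)$ is non-decreasing for each $u$.
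\end{itemize}
Solutions are real-valued, c\`adl\`ag and adapted. A solution is \emph{strong} if it is adapted to the augmented filtration of the noise. \emph{Pathwise uniqueness} means that, on every filtered space carrying the noise, two solutions with the same initial value are indistinguishable.

The test on the moduli uses the following notions. A \emph{kernel} is a function $\kappa(y,z)\in[0,\infty)$, $0<y\le z\le1$, which is non-decreasing in $y$ and satisfies $\kappa(0+,z)=0$. For a discrete measure $w$ on $(0,1]$ put
\[
\kappa w(y)=\int_{[y,1]}\kappa(y,z)\,w(dz),\qquad y>0 .
\]
We call $\kappa$
\begin{itemize}
\item \emph{divergent} if there are probability measures $w_k$, with finite support in $(0,1/k]$, such that $\sup_{k,y}\kappa w_k(y)<\infty$;
\item \emph{convergent} if for each $\eps>0$ there is a measure $w$ of mass at most $\eps$ such that $\kappa w(y)\ge1$ for all small $y>0$.
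\end{itemize}
Three facts follow directly from the definitions. First, if $\kappa$ is divergent and a kernel $\kappa'$ satisfies $\kappa'\le C(1+\kappa)$ for small $z$, then $\kappa'$ is divergent; bounded kernels are always divergent. Second, if $\kappa$ is convergent and $\kappa'(y,z)\ge C^{-1}\kappa(y,z)-\eps(y)$ with $\eps(0+)=0$, then $\kappa'$ is convergent. Third, $\kappa$ is divergent if $\kappa v$ is bounded for some measure $v=\sum v_n\delta_{z_n}$ with $z_n\to0$ and $\sum v_n=\infty$. For the last fact, normalize finite portions of $v$ of mass at least one.

\begin{lemma}\label{le2.1}
{\rm(i)} Let $\kappa$ be a kernel with $0<\kappa(y,z)\le C_0\kappa(y/2,z)$. Define $v_0,v_1,\dots$ recursively by
\begin{equation}\label{2.2}
\sum_{i=0}^jv_i\,\kappa(2^{-j},2^{-i})=1,\qquad j\ge0 .
\end{equation}
Then $v_j\ge0$. The kernel is divergent if $\sum v_j=\infty$ and convergent otherwise.

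{\rm(ii)} Let $c\ge0$ and $q>0$. Let $\rho:\R_+\to\R_+$ be non-decreasing with $\rho(0+)=0$, and let $f\ge0$ satisfy $\int(f\wedge f^2)\,d\mu_0<\infty$. Put
\begin{gather*}
\Psi(\lambda)=\int_{U_0}(\lambda f\wedge\lambda^2f^2)\,d\mu_0,\qquad H(r,z)=\frac{cr^q}{z}+z\Psi\Big(\frac rz\Big),\\
\zeta(r)=\sup\{y\le1:\rho(y)\le r\}.
\end{gather*}
The kernel $\kappa(y,z)=H(\rho(y),z)$ is divergent if
\begin{equation}\label{2.3}
I:=\int_0^1\frac{dr}{r\,H(r,\zeta(r))}
\end{equation}
is infinite, and convergent otherwise.
\end{lemma}

\begin{proof}
(i) Subtracting consecutive equations gives, for $j\ge1$,
\[
v_j\kappa(2^{-j},2^{-j})=\sum_{i<j}v_i\big[\kappa(2^{1-j},2^{-i})-\kappa(2^{-j},2^{-i})\big].
\]
Hence $v_j\ge0$ by induction. The measure $v=\sum v_i\delta_{2^{-i}}$ satisfies $C_0^{-1}\le\kappa v\le1$ on each interval $(2^{-j-1},2^{-j}]$. This settles the case $\sum v_j=\infty$. In the other case take $w=2C_0\sum_{i\ge N}v_i\delta_{2^{-i}}$ with $N$ large. Its mass is small. Since the omitted atoms contribute $o(1)$ to $\kappa v(y)$ as $y\to0$, we have $\kappa w\ge1$ near zero.

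(ii) The function $H$ is non-increasing in $z$, and for $0\le\theta\le1$,
\begin{equation}\label{2.4}
H(r,z/2)\le2H(r,z),\qquad\theta^{q\vee2}H(r,z)\le H(\theta r,z)\le\theta^{q\wedge1}H(r,z).
\end{equation}
If $H\equiv0$ or $\rho$ vanishes near zero, then $I=\infty$ and $\kappa$ is bounded. Otherwise $z_n:=\zeta(2^{-n})$ is positive and decreases to zero. Put $H_n=H(2^{-n},z_n)$. For $2^{-n-1}\le r\le2^{-n}$ we have $C^{-1}H_n\le H(r,\zeta(r))\le CH_{n+1}$. So $I=\infty$ if and only if $\sum H_n^{-1}=\infty$.

Suppose the series diverges, and let $v=\sum H_n^{-1}\delta_{z_n/2}$. If $y\le z_n/2$, then $2^n\rho(y)\le1$. Therefore \eqref{2.4} gives
\[
\kappa v(y)\le2\sum_{n:\,2^n\rho(y)\le1}[2^n\rho(y)]^{q\wedge1}\le C .
\]
Suppose the series converges. If $z_{n+1}<y\le z_n$, then $\rho(y)>2^{-n-1}$, and so $\kappa(y,z_n)\ge2^{-(q\vee2)}H_n$. The measures $2^{q\vee2}\sum_{n\ge N}H_n^{-1}\delta_{z_n}$ show that $\kappa$ is convergent.
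\end{proof}

For $f=0$, $c=1$ and $q=2$ we have $I=\frac12\int_0^1(\rho(y)^{-2}-1)^+dy$. Thus the kernel $\rho(y)^2/z$ is divergent under the Yamada--Watanabe condition.

Fix a Borel set $U_2\subset U_1$ with $\mu_1(U_1\setminus U_2)<\infty$. Write $l_i(x,y,u)=g_i(x,u)-g_i(y,u)$ and
\[
Q_z(x,y)=\frac1z\Big\{[\sigma(x)-\sigma(y)]^2+\int_{U_0}\big[l_0(x,y,u)^2\wedge z|l_0(x,y,u)|\big]\mu_0(du)\Big\}.
\]
The first two of the following conditions are those of \cite{LM}.
\begin{itemize}
\item[(2.a)] For some constant $K$ and all $x$,
\begin{multline*}
\sigma(x)^2+b(x)^2+\int_{U_0}g_0(x,u)^2\mu_0(du)+\int_{U_2}g_1(x,u)^2\mu_1(du)\\
+\Big(\int_{U_2}|g_1(x,u)|\mu_1(du)\Big)^2\le K(1+x^2).
\end{multline*}
\item[(2.b)] For every $m\ge1$ and $|x|,|y|\le m$,
\[
|b_1(x)-b_1(y)|+\int_{U_2}|l_1(x,y,u)|\mu_1(du)\le r_m(|x-y|),
\]
where $r_m$ is concave and non-decreasing, and $\int_{0+}r_m(z)^{-1}dz=\infty$.
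\item[(2.c)] For every $m\ge1$ there is a divergent kernel $\kappa_m$ such that
\[
Q_z(x,y)\le\kappa_m(|x-y|,z)\qquad\text{if }|x|,|y|\le m,\ 0<|x-y|\le z\le1 .
\]
\end{itemize}

\begin{theorem}\label{th2.2}
Under {\rm(2.a,b,c)}, equation \eqref{2.1} has a pathwise unique strong solution for every $x(0)\in\R$.
\end{theorem}

Condition (2.c) is the best possible condition on the moduli, in the following sense.

\begin{theorem}\label{th2.3}
Let $\rho_0(y)$ and $\rho_1(y,u)$ be Borel functions which are continuous, concave and non-decreasing in $y\ge0$ and vanish at $y=0$. Put
\[
\kappa(y,z)=\frac1z\Big\{\rho_0(y)^2+\int_{U_0}\big[\rho_1(y,u)^2\wedge z\rho_1(y,u)\big]\mu_0(du)\Big\},
\]
and assume $0<\kappa(1,1)<\infty$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Pathwise uniqueness holds for every equation \eqref{2.1} satisfying {\rm(2.a,b)} and
\begin{equation}\label{2.5}
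|\sigma(x)-\sigma(y)|\le\rho_0(|x-y|),\qquad|l_0(x,y,u)|\le\rho_1(|x-y|,u).
\end{equation}
\item[\rm(ii)] $\kappa$ is divergent.
\item[\rm(iii)] The solution of \eqref{2.2} satisfies $\sum v_j=\infty$.
\item[\rm(iv)] $\kappa$ is not convergent.
\end{itemize}
When these fail, there is a counterexample to {\rm(i)} with $b=g_1=0$ and with $g_0$ non-decreasing in $x$.
\end{theorem}

Combining the two theorems with Lemma~\ref{le2.1}(ii) gives an explicit criterion. The term $C|x-y|$ below only adds a bounded kernel.

\begin{corollary}\label{co2.4}
With $(c,q,\rho,f)$ as in Lemma~\ref{le2.1}{\rm(ii)}, consider the bounds
\begin{equation}\label{2.6}
\begin{split}
|\sigma(x)-\sigma(y)|^2&\le c\rho(|x-y|)^q+C|x-y|,\\
|l_0(x,y,u)|&\le\rho(|x-y|)f(u).
\end{split}
\end{equation}
{\rm(i)} Assume {\rm(2.a,b)}. If on each bounded interval \eqref{2.6} holds for some data with $I=\infty$, then \eqref{2.1} has a pathwise unique strong solution for every initial value.

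{\rm(ii)} If $I<\infty$, and $\rho$ and $c\rho^{q/2}$ are concave, then pathwise uniqueness fails for some equation satisfying {\rm(2.a,b)} and \eqref{2.6}.
\end{corollary}

\begin{corollary}\label{co2.5}
Let $0<p<1$, and let $f$ be as above and not $\mu_0$-null. Consider the equations satisfying {\rm(2.a,b)} for which $\sigma$ is $1/2$-H\"older and $|l_0(x,y,u)|\le|x-y|^pf(u)$. Pathwise uniqueness holds for all of them if and only if
\begin{equation}\label{2.7}
\int_1^\infty\frac{\lambda^{p/(1-p)}}{\Psi(\lambda)}\,d\lambda=\infty .
\end{equation}
With $\underline\alpha=\liminf_{\lambda\to\infty}\log\Psi(\lambda)/\log\lambda$, condition \eqref{2.7} holds for $p>1-1/\underline\alpha$ and fails for $p<1-1/\underline\alpha$.
\end{corollary}

\begin{proof}
Take $c=0$ and $\rho(y)=y^p$, and substitute $\lambda=r^{1-1/p}$ in \eqref{2.3}. This gives \eqref{2.7}. If $1/(1-p)>\underline\alpha$, then $\Psi(\lambda_k)\le\lambda_k^{1/(1-p)}$ along a sequence $\lambda_k\to\infty$, so the integrals over $[\lambda_k/2,\lambda_k]$ are bounded below. If $1/(1-p)<\underline\alpha$, the integrand is $O(\lambda^{-1-\eps})$ for some $\eps>0$.
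\end{proof}

\begin{remark}\label{re2.6}
In \cite[Theorem~2.2]{LM} the moduli of $\sigma$ and $g_0$ are $\rho$ and $\rho^{2p}f$, where $\int_{0+}\rho^{-2}=\infty$. By Lemma~2.1 of that paper, the restriction imposed there on $p$ yields $\alpha\in(1,2]$ with $p\ge1-1/\alpha$ and $\Psi(\lambda)\le C(\lambda+\lambda^\alpha)$. When $\rho(y)\le1$, it follows that
\[
z\Psi(\rho(y)^{2p}/z)\le C\big[1+(\rho(y)^2/z)^{\alpha-1}\big]\le C\big[1+\rho(y)^2/z\big].
\]
So (2.c) holds. The hypotheses of \cite[Theorems~5.1 and~5.2]{LP} give (2.c) with bounded kernels. Theorem~\ref{th2.2} therefore contains all these results.
\end{remark}

\begin{remark}\label{re2.7}
The index $\bar\alpha$ of \cite{LM,LP} is the infimum of those $\beta>1$ for which $x^{\beta-1}\int_{\{f\ge x\}}f\,d\mu_0\to0$ as $x\to0$. Take $f(u)=u$ and $\mu_0=\sum_{k\ge1}u_k^{-2+1/k}\delta_{u_k}$, where $u_k=\exp(-(k!)^2)$. The choice $x=u_k$ shows that $\bar\alpha=2$. For $\lambda_k=u_k^{-1/k}$, however,
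\[
\Psi(\lambda_k)\le\lambda_k\sum_{j<k}u_j^{-1}+\lambda_k^2\sum_{j\ge k}u_j^{1/j}\le C\lambda_k^{1+1/k}.
\]
Hence $\underline\alpha=1$, and every H\"older exponent gives uniqueness.
\end{remark}

\section{Proofs of Theorems~\ref{th2.2} and~\ref{th2.3}}\label{sec3}

Conditions (2.a,b) are in force throughout this section. We work with
\begin{equation}\label{3.1}
\begin{split}
X_t=X_0&+\int_0^t\sigma(X_s)\,dB(s)+\int_0^t\!\int_{U_0}g_0(X_{s-},u)\tilde N_0(ds,du)\\
&+\int_0^tb(X_s)\,ds+\int_0^t\!\int_{U_2}g_1(X_{s-},u)N_1(ds,du).
\end{split}
\end{equation}
Strong existence and pathwise uniqueness pass from \eqref{3.1} to \eqref{2.1} by inserting the remaining jumps one at a time \cite[Proposition~2.1]{LP}. By conditioning, we may take initial values to be deterministic. The inequalities of Doob and Gronwall give
\begin{equation}\label{3.2}
\E\sup_{s\le t}|X_s|^2\le C(K,t)(1+|X_0|^2);
\end{equation}
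see \cite[Proposition~3.4]{LM}. We shall use the continuity property
\begin{equation}\label{3.3}
\lim_{y\to x}\Big\{\int_{U_0}\big(|l_0|^2\wedge|l_0|\big)(x,y,u)\,\mu_0(du)+\int_{U_2}|l_1(x,y,u)|\,\mu_1(du)\Big\}=0,
\end{equation}
which follows from (2.b,c). The next lemma is standard and needs no monotonicity.

\begin{lemma}\label{le3.1}
Consider an equation of the form \eqref{3.1} in $\R^d$, with $\sigma,b$ continuous and with {\rm(2.a)} and \eqref{3.3} satisfied. Let $\mathscr A$ be its generator on $C_c^\infty(\R^d)$.

{\rm(i)} A weak solution exists for every initial law.

{\rm(ii)} Let $\xi^n$ be weak solutions of such equations, with a common initial law and a common constant in {\rm(2.a)}. Suppose their generators satisfy $\mathscr A_n\phi\to\mathscr A\phi$ locally uniformly for each $\phi\in C_c^\infty(\R^d)$. Then $\{\xi^n\}$ is tight in the Skorokhod space, and every limit is the law of a weak solution of the equation with generator $\mathscr A$.
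\end{lemma}

\begin{proof}
The laws of weak solutions are exactly the solutions of the martingale problem \cite[Theorems~II.2.42 and~III.2.26]{JS}. We have
\[
|D_v\phi(x)-D_{v'}\phi(x)|\le C|v-v'|\,[1\wedge(|v|+|v'|)].
\]
Together with \eqref{3.3}, the Cauchy--Schwarz inequality and dominated convergence, this shows that $\mathscr A\phi$ is continuous. By (2.a), and by Chebyshev's inequality away from the support of $\phi$, the functions $\mathscr A_n\phi$ are uniformly bounded. Tightness follows from \eqref{3.2} and Aldous' criterion, and the martingale property passes to the limit. This proves (ii).

For (i), multiply the coefficients by a continuous cutoff with compact support. The new generator maps $C_c^\infty$ into $C_c$, satisfies the positive maximum principle and is conservative. Its martingale problem is therefore solvable \cite[Theorem~4.5.4 and Remark~4.5.5]{EK}. Part (ii) removes the cutoff.
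\end{proof}

Under \eqref{3.3}, failure of uniqueness also passes from \eqref{3.1} to \eqref{2.1}. Indeed, take two solutions of \eqref{3.1} that differ before time $t$ with positive probability. Adjoin an independent Poisson measure on $U_1\setminus U_2$, and restart the pair after each of its atoms by Lemma~\ref{le3.1}(i) with $d=2$. With positive probability there is no atom before time $t$ and the two solutions differ.

We next derive two estimates for processes of the form
\begin{equation}\label{3.4}
V_t=V_0+\int_0^t\varsigma_s\,dB(s)+\int_0^t\!\int_{U_0}\gamma_s(u)\tilde N_0(ds,du)+A_t .
\end{equation}
Here the two integrals are square-integrable martingales. The adapted c\`adl\`ag process $A$ starts at zero, has integrable total variation $|A|_t$, and has no jump time in common with $N_0$. Tanaka's formula reads
\begin{equation}\label{3.5}
V_t^+=V_0^++\int_0^t1_{\{V_{s-}>0\}}dV_s+\sum_{s\le t}j_s+\ell_t(V),
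\end{equation}
where $j_s=V_s^+-V_{s-}^+-1_{\{V_{s-}>0\}}\Delta V_s\ge0$. The process $\ell(V)$ is half the local time at zero. It is continuous and non-decreasing, and $d\ell(V)$ is carried by $\{s:V_{s-}=V_s=0\}$; see \cite[Theorems~IV.68 and~IV.69]{P05}.

Suppose that $V_{s-}+\gamma_s\ge0$ when $V_{s-}>0$, and $V_{s-}+\gamma_s\le0$ when $V_{s-}\le0$. Then $j_s=0$ at the atoms of $N_0$, and \eqref{3.5} becomes
\begin{equation}\label{3.6}
V_t^+=V_0^++M_t+\int_0^t1_{\{V_s>0\}}dA^c_s+\sum_{s\le t,\ \Delta A_s\ne0}(V_s^+-V_{s-}^+)+\ell_t(V).
\end{equation}
Here $A^c$ is the continuous part of $A$, and $M=\int1_{\{V_->0\}}d(V-A)$ is a martingale.

For a convex function $\phi$ with bounded Lipschitz derivative, put
\[
R_s(\phi)=\tfrac12\phi''(V_{s-})\varsigma_s^2+\int_{U_0}D_{\gamma_s(u)}\phi(V_{s-})\,\mu_0(du)\ \ge0 .
\]
In expressions integrated against $ds$ we write $V_s$ for $V_{s-}$. For $z>0$, let $\phi_z$ be the $C^1$ function that vanishes on $(-\infty,0]$ and has $\phi_z''=z^{-1}1_{(0,z)}$. For a probability measure $w$ with finite support, let $\phi_w=\int\phi_z\,w(dz)$.

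\begin{lemma}\label{le3.2}
{\rm(i)} For every $\phi$ as above,
\[
\E\int_0^tR_s(\phi)\,ds\le\|\phi'\|_\infty\,\E\big[|V_t-V_0|+|A|_t\big].
\]
{\rm(ii)} Let $w_k$ be probability measures with finite support in $(0,1/k]$. For bounded stopping times $S\le T$,
\[
\E[\ell_T(V)-\ell_S(V)]\le\liminf_{k\to\infty}\E\int_S^TR_s(\phi_{w_k})\,ds .
\]
\end{lemma}

\begin{proof}
It\^o's formula applies to functions with an absolutely continuous derivative \cite[Theorem~IV.71]{P05}. It gives
\[
\phi(V_T)-\phi(V_S)-\int_S^T\phi'(V_{s-})\,dV_s=\Sigma(\phi)+\Sigma'(\phi).
\]
Here $\Sigma'(\phi)=\sum_{S<s\le T}D_{\Delta A_s}\phi(V_{s-})$, and $\Sigma(\phi)$ collects the second-order terms from $B$ and $N_0$. Both are non-negative, and $\E\Sigma(\phi)=\E\int_S^TR_s(\phi)ds$. Taking expectations with $S=0$ and $T=t$ proves (i).

As $k\to\infty$, we have $\phi_{w_k}(v)\to v^+$ and $\phi_{w_k}'\to1_{(0,\infty)}$ boundedly. By dominated convergence for stochastic integrals and \eqref{3.5}, the left side tends in probability to $\ell_T-\ell_S+\sum_{S<s\le T}j_s$. The terms of $\Sigma'(\phi_{w_k})$ are bounded by $|\Delta A_s|$, so $\Sigma'(\phi_{w_k})$ tends to the part of this sum over the jumps of $A$. Hence $\Sigma(\phi_{w_k})$ converges in probability to a limit that is at least $\ell_T-\ell_S$. Fatou's lemma gives (ii).
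\end{proof}

We always have $D_\gamma\phi_z(v)\le(\gamma^2/z)\wedge|\gamma|$. If $0<v\le z$ and $\gamma\ge0$, then
\[
D_\gamma\phi_{2z}(v)\ge\frac1{2z}\int_0^\gamma(r\wedge z)\,dr\ge\frac{\gamma^2\wedge z\gamma}{4z}.
\]
With $q_s(z)=z^{-1}\{\varsigma_s^2+\int(\gamma_s^2\wedge z|\gamma_s|)\,d\mu_0\}$, we therefore have
\begin{align}
R_s(\phi_z)&\le q_s(z),\label{3.7}\\
R_s(\phi_{2z})&\ge q_s(z)/4\qquad\text{if }0<V_{s-}\le z\text{ and }\gamma_s\ge0 .\label{3.8}
\end{align}

\begin{proposition}\label{pr3.3}
If $\ell(X-Y)=0$ for all solutions $X,Y$ of \eqref{3.1} with $X_0=Y_0$, then pathwise uniqueness holds for \eqref{3.1}.
\end{proposition}

\begin{proof}
Put $Z=X-Y$ and $\tau_m=\inf\{t:|X_t|\vee|Y_t|>m\}$. Since $x+g_0(x,u)$ is non-decreasing, \eqref{3.6} applies to $Z$ and to $-Z$. The monotonicity of $b_2$, condition (2.b) and Jensen's inequality give
\[
\E|Z_{t\wedge\tau_m}|\le2\int_0^tr_m\big(\E|Z_{s\wedge\tau_m}|\big)\,ds .
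\]
By Osgood's lemma the left side vanishes. Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.2}]
Weak existence and pathwise uniqueness imply strong existence \cite{BLP}. By Lemma~\ref{le3.1} and Proposition~\ref{pr3.3}, it is thus enough to prove $\ell(Z)=0$, in the notation of the last proof. We take $V=Z$, so that $q_s(z)=Q_z(X_s,Y_s)$. Order preservation gives $R_s(\phi_z)=0$ when $Z_s\le0$, and $\gamma_s\ge-Z_s$ when $Z_s>0$. Fix $t$, $m$ and an integer $N\ge1$.

\emph{Step 1) The range $Z_s>Nz$.} Put $\Theta_s=\int(\gamma_s^-)^2d\mu_0$. If $0<Z_s\le z$, then $R_s(\phi_z)\ge\Theta_s/(2z)$. Lemma~\ref{le3.2}(i) therefore gives a constant $C_1$ such that
\begin{equation}\label{3.9}
\E\int_0^t\Theta_s1_{\{0<Z_s\le z\}}ds\le C_1z\qquad\text{for all }z>0 .
\end{equation}
For $v>z$ and $\gamma\ge-v$,
\[
D_\gamma\phi_z(v)=\frac{[(z-v-\gamma)^+]^2}{2z}\le\frac{z(\gamma^-)^2}{2v^2}.
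\]
Splitting the range of $Z_s$ into the intervals $(2^iNz,2^{i+1}Nz]$ and using \eqref{3.9}, we obtain
\begin{equation}\label{3.10}
\E\int_0^tR_s(\phi_z)1_{\{Z_s>Nz\}}ds\le\sum_{i\ge0}\frac{z\cdot C_12^{i+1}Nz}{2(2^iNz)^2}=\frac{2C_1}{N}.
\end{equation}

\emph{Step 2) The range $0<Z_s\le Nz$.} The function $\Phi(v)=v^2\wedge z|v|$ satisfies $\Phi(\sum_{i=1}^Nv_i)\le N^2\sum_{i=1}^N\Phi(v_i)$, and so does $v^2$. Divide $[Y_s,X_s]$ into $N$ equal parts. For $s<\tau_m$ and $z\le1$, \eqref{3.7} and (2.c) give
\[
R_s(\phi_z)\le Q_z(X_s,Y_s)\le N^3\kappa_m(Z_s/N,z).
\]
Let $w_k$ be the measures associated with the divergent kernel $\kappa_m$, with $\kappa_mw_k\le C_2$. Integrating the last bound and \eqref{3.10} against $w_k(dz)$ yields
\[
\E\int_0^{t\wedge\tau_m}R_s(\phi_{w_k})\,ds\le C_2N^3\,\E\int_0^t1_{\{0<Z_s\le N/k\}}ds+\frac{2C_1}N .
\]
Let $k\to\infty$ and then $N\to\infty$. Lemma~\ref{le3.2}(ii) shows that $\ell_{t\wedge\tau_m}(Z)=0$.
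\end{proof}

We turn to non-uniqueness. In the next two results we assume \eqref{3.3}, and we assume that $g_0$ itself is non-decreasing in $x$. A point $a$ is \emph{degenerate} if $\sigma(a)=0$ and $g_0(a,\cdot)=0$. Its right side is called
\begin{itemize}
\item \emph{slow} if $Q_z(a+y,a)\le\kappa(y,z)$ for some divergent kernel $\kappa$;
\item \emph{fast} if $Q_z(a+y,a)\ge\kappa(y,z)$ for some convergent kernel $\kappa$.
\end{itemize}
For the left side we use $Q_z(a-y,a)$. The reflection $x\mapsto-x$ preserves our assumptions and exchanges the two sides.

\begin{lemma}\label{le3.4}
Let $0$ be degenerate. Let $V$ be of the form \eqref{3.4} with $\varsigma_s=\sigma(V_{s-})$, $\gamma_s=g_0(V_{s-},\cdot)$ and arbitrary $A$.

{\rm(i)} If the right side is slow, then $\ell(V)=0$.

{\rm(ii)} If the right side is fast, then for each $\eps>0$ there is $\eta>0$, independent of $V$ and $t$, such that
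\[
\E\int_0^t1_{\{0<V_s\le\eta\}}ds\le\eps\,\E\big[|V_t-V_0|+|A|_t\big].
\]
\end{lemma}

\begin{proof}
The jumps $\gamma_s$ point away from zero, so $R_s(\phi_z)=0$ unless $0<V_s\le z$. Also $q_s(z)=Q_z(V_s,0)$. In case (i), \eqref{3.7} gives $R_s(\phi_{w_k})\le C1_{\{0<V_s\le1/k\}}$, and Lemma~\ref{le3.2}(ii) applies.

In case (ii), choose $w$ of mass at most $\eps/4$ with $\kappa w\ge1$ on some interval $(0,\eta]$. By \eqref{3.8}, $1_{\{0<V_s\le\eta\}}\le4\int R_s(\phi_{2z})\,w(dz)$. Now apply Lemma~\ref{le3.2}(i) to each $\phi_{2z}$.
\end{proof}

\begin{proposition}\label{pr3.5}
Let $a$ be degenerate with a fast right side. Suppose that either
\begin{itemize}
\item[\rm(a)] its left side is fast, or
\item[\rm(b)] its left side is slow and $b(a)>0$.
\end{itemize}
Then pathwise uniqueness fails for \eqref{3.1} with initial value $a$.
\end{proposition}

\begin{proof}
Take $a=0$, and suppose that uniqueness holds from this point. Put $c=1$ in case (a) and $c=b(0)/2$ in case (b).

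\emph{Step 1) Three processes with the same limit.} Let $M^n_t=n^{-1}P^n_t-ct$, where $P^n$ is an additional independent Poisson process with rate $cn$. Let $\pi_n(x)=\sign(x)(|x|-1/n)^+$. Lemma~\ref{le3.1}(i) provides a triple $(X^n,Y^n,W^n)$, starting at the origin and driven by a common noise $(B,N_0,N_1)$, such that:
\begin{itemize}
\item $X^n$ solves \eqref{3.1};
\item $Y^n$ solves \eqref{3.1} with the martingale $M^n$ added to the right side;
\item $W^n$ solves \eqref{3.1} with $\sigma(\pi_n(x))$ and $g_0(\pi_n(x),u)$ in place of $\sigma(x)$ and $g_0(x,u)$.
\end{itemize}
The martingale $M^n$ has variance $ct/n$, and $\pi_n(x)\to x$ uniformly. So (2.a) holds uniformly in $n$. By the estimate in the proof of Lemma~\ref{le3.1}, the generators converge locally uniformly to that of three copies of \eqref{3.1} driven by the same noise. By Lemma~\ref{le3.1}(ii) and the assumed uniqueness, every limit has three equal coordinates. With \eqref{3.2}, this gives
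\begin{equation}\label{3.11}
\E\sup_{t\le1}\big(|X^n_t-W^n_t|+|Y^n_t-W^n_t|\big)\to0 .
\end{equation}

Each coordinate has the form \eqref{3.4}; for $Y^n$ we include $M^n$ in $A$. Since $\E|M^n|_t=2ct$, in all three cases $\E|A|_t\le Ct$ for $t\le1$, uniformly in $n$. The martingale coefficients of $W^n$ vanish near zero, so for these coefficients both sides of zero are slow. Lemma~\ref{le3.4}(i) gives $\ell(\pm W^n)=0$. By \eqref{3.6},
\begin{equation}\label{3.12}
\E|W^n_t|\le C_3t,\qquad t\le1,
\end{equation}
with $C_3$ independent of $n$.

\emph{Step 2) Time spent near zero but not at zero.} We claim that for each $\eps>0$ there is $\eta>0$ such that
\begin{equation}\label{3.13}
\E\int_0^t1_{\{0<|V_s|\le\eta\}}ds\le\eps\,(t+\E|V_t|)
\end{equation}
for all $n$, all $t\le1$ and $V\in\{X^n,Y^n\}$. Lemma~\ref{le3.4}(ii) handles each fast side. It remains to treat the left side in case (b).

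In that case $\ell(-V)=0$, and \eqref{3.6} gives the decomposition of $V^-=(-V)^+$. The continuous part of $A$ is $\int\beta(V_s)ds$, where $\beta=b$ or $\beta=b-c$. For small $\eta$ we have $\beta\ge c/2$ on $[-2\eta,0]$. Let $\chi(v)=v-\phi_{2\eta}(v)$ for $v\ge0$. This function is concave, with $0\le\chi\le\eta$ and $\chi'(v)=(1-v/(2\eta))^+$.

Apply It\^o's formula to $\chi(V^-)$. The second-order terms from $B$ and $N_0$ are non-positive. A jump of $M^n$ cannot increase $\chi(V^-)$, and a jump from $N_1$ increases it by at most $|g_1|\wedge\eta$. Hence
\[
0\le\E\chi(V_t^-)\le-\frac c4\,\E\int_0^t1_{\{-\eta\le V_s<0\}}ds+\E\int_0^tk_\eta(V_s)\,ds,
\]
where $k_\eta(x)=\int_{U_2}(|g_1(x,u)|\wedge\eta)\,\mu_1(du)$. The functions $k_\eta$ are continuous and are bounded by $C(1+|x|)$. By Dini's theorem they tend to zero locally uniformly as $\eta\to0$. In view of \eqref{3.2}, $\E k_\eta(V_s)\to0$ uniformly in $n$ and $s\le1$. This proves \eqref{3.13}.

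\emph{Step 3) The contradiction.} By \eqref{3.11}--\eqref{3.13} and Markov's inequality, for $V=X^n$ and for $V=Y^n$,
\[
\limsup_{n\to\infty}\E\int_0^t1_{\{V_s\ne0\}}ds\le\eps(1+C_3)t+C_3t^2/\eta .
\]
Choose first $\eps$ and then $t\in(0,1]$ so that the right side is at most $t/3$. Then $Z^n=Y^n-X^n$ satisfies
\begin{equation}\label{3.14}
\liminf_{n\to\infty}\E\int_0^t1_{\{Z^n_s=0\}}ds\ge t/3 .
\end{equation}
Now take expectations in \eqref{3.5} for $Z^n$. The integral against $M^n$ has mean zero. A jump of $P^n$ at a time with $Z^n_{s-}=0$ contributes $j_s=1/n$, and $P^n$ has rate $cn$. Discarding the other non-negative terms, we get
\begin{multline*}
c\,\E\int_0^t1_{\{Z^n_s=0\}}ds\le\E|Z^n_t|+\E\int_0^t|b(Y^n_s)-b(X^n_s)|\,ds\\
+\E\int_0^t\!\int_{U_2}|l_1(Y^n_s,X^n_s,u)|\,\mu_1(du)\,ds .
\end{multline*}
The right side tends to zero by \eqref{3.11}, \eqref{3.2}, (2.a,b) and the continuity of $b$. This contradicts \eqref{3.14}.
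\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2.3}]
By dominated convergence, $\kappa$ is a kernel. Concavity gives $0<\kappa(y,z)\le4\kappa(y/2,z)$. So Lemma~\ref{le2.1}(i) shows that (iv) implies (iii) and that (iii) implies (ii). Theorem~\ref{th2.2} shows that (ii) implies (i).

It remains to disprove (i) when $\kappa$ is convergent. Take $b=g_1=0$ and
\[
\sigma(x)=\rho_0(|x|),\qquad g_0(x,u)=\tfrac12\sign(x)\,[1\wedge\rho_1(|x|,u)].
\]
Concavity gives \eqref{2.5} and (2.a), and \eqref{2.5} implies \eqref{3.3}. The origin is degenerate. The function $Q_z(\pm y,0)$ is a kernel, and
\[
Q_z(\pm y,0)\ge\tfrac14\kappa(y,z)-\int_{U_0}\rho_1(y,u)1_{\{\rho_1(y,u)>1\}}\mu_0(du).
\]
The last integral tends to zero with $y$. Both sides of the origin are therefore fast, and Proposition~\ref{pr3.5}(a) applies.
\end{proof}

\section{Equations driven by L\'evy noises}\label{sec4}

Let $\nu_0$ and $\nu_1$ be measures on $(0,\infty)$ that integrate $u\wedge u^2$ and $1\wedge u$, respectively. Let $L_0$ be the centered pure-jump L\'evy process with L\'evy measure $\nu_0$, and $L_1$ the driftless subordinator with L\'evy measure $\nu_1$. We take $B$, $L_0$ and $L_1$ independent and consider
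\begin{equation}\label{4.1}
dx(t)=\sigma(x(t))dB(t)+h_0(x(t-))dL_0(t)+b(x(t))dt+h_1(x(t-))dL_1(t).
\end{equation}
Here $\sigma$ and $b$ are as in Section~\ref{sec2}, and $h_0$ is any continuous non-decreasing function.

Let $\mathscr E$ be the set of boundary points of the interval $\{h_0=0\}$ at which $\sigma$ vanishes. It has at most two elements. We assume:
\begin{itemize}
\item[(4.a)] $\sigma$, $b$, $h_0$ and $h_1$ have at most linear growth.
\item[(4.b)] $b_1$ and $h_1$ have a concave non-decreasing modulus of continuity $r$ with $\int_{0+}r(y)^{-1}dy=\infty$.
\item[(4.c)] $\sigma$ has a non-decreasing modulus of continuity $\rho_0$ with $\int_{0+}\rho_0(y)^{-2}dy=\infty$. Moreover, $\sigma(x)^2=O(|x-a|)$ as $x\to a$, for each $a\in\mathscr E$.
\end{itemize}
For $a\in\mathscr E$ put
\begin{gather*}
\Psi(\lambda)=\int_0^\infty(\lambda u\wedge\lambda^2u^2)\,\nu_0(du),\qquad\zeta_\pm(r)=\sup\{y\in[0,1]:|h_0(a\pm y)|\le r\},\\
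I_\pm(a)=\int_0^1\frac{dr}{r\,\zeta_\pm(r)\,\Psi(r/\zeta_\pm(r))}.
\end{gather*}

\begin{theorem}\label{th4.1}
Assume {\rm(4.a,b,c)}. Equation \eqref{4.1} has a pathwise unique strong solution for every $x(0)\in\R$ if and only if each $a\in\mathscr E$ satisfies
\begin{equation}\label{4.2}
\big[\,I_+(a)=\infty\text{ and }b(a)\ge0\,\big]\quad\text{or}\quad\big[\,I_-(a)=\infty\text{ and }b(a)\le0\,\big].
\end{equation}
If $a\in\mathscr E$ violates \eqref{4.2}, then pathwise uniqueness fails for $x(0)=a$.
\end{theorem}

\begin{proof}
As in \cite{LM}, write \eqref{4.1} in the form \eqref{2.1}. Take $U_0=(0,1]$, $\mu_0=\nu_0|_{(0,1]}$ and $g_0(x,u)=h_0(x)u$. The jumps of $L_1$ of size at most one are indexed by $U_2$, and the larger jumps of both processes by $U_1\setminus U_2$. The non-decreasing function $h_0\int_{(1,\infty)}u\,\nu_0(du)$ is added to $b_2$, which does not change the drift on $\mathscr E$. Conditions (2.a,b) and \eqref{3.3} hold, so we may work with \eqref{3.1}.

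Define $\Psi_0$ like $\Psi$, with $\mu_0$ in place of $\nu_0$. Then $0\le z\Psi(r/z)-z\Psi_0(r/z)\le Cr$. Each $a\in\mathscr E$ is degenerate, and
\[
z\Psi_0\big(|h_0(a\pm y)|/z\big)\le Q_z(a\pm y,a)\le Cy/z+z\Psi\big(|h_0(a\pm y)|/z\big).
\]
By Lemma~\ref{le2.1}(ii), a side of $a$ is slow if the corresponding integral $I_\pm(a)$ is infinite, and fast if it is finite.

Suppose \eqref{4.2} fails. Then either both integrals are finite, or, after a reflection if necessary, $I_+(a)<\infty=I_-(a)$ and $b(a)>0$. In both cases Proposition~\ref{pr3.5} gives non-uniqueness.

Now assume \eqref{4.2} on $\mathscr E$. Let $X,Y$ be solutions with the same initial value, and put $Z=X-Y$ and $\hat h_s=h_0(X_s)-h_0(Y_s)$. As in the proof of Theorem~\ref{th2.2}, we only have to show that $\ell(Z)=0$.

\emph{Step 1) An integrability estimate away from $\mathscr E$.} We show that each $x_0\notin\mathscr E$ lies in a bounded open interval $J$ such that, for all $t$,
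\begin{equation}\label{4.3}
\E\int_0^t1_{\Lambda_s}\,Z_s\Psi_0(\hat h_s/Z_s)\,ds<\infty,\qquad\Lambda_s=\{X_s,Y_s\in J,\ Z_s>0\}.
\end{equation}
This is trivial if $h_0$ vanishes near $x_0$. Otherwise $h_0(x_0)\ne0$ or $\sigma(x_0)\ne0$. After a reflection, or a change of sign of $B$, we may choose $J$ and $\delta>0$ so that
\[
2\delta\le h_0\le3\delta\ \text{ on }J\qquad\text{or}\qquad2\delta\le\sigma\le3\delta\ \text{ on }J .
\]
Extend $h_0|_J$ to a continuous function $h$ that is constant on each side of $J$. Let $G$ be a convex function whose derivative is a mollification of $h$. For $\theta\in[-1,1]$, the process $V^\theta=Y+\theta Z$ has the form \eqref{3.4}. Denote its functional $R$ by $R^\theta$. Lemma~\ref{le3.2}(i) gives
\begin{equation}\label{4.4}
\E\int_0^tds\int_{-1}^1R^\theta_s(G)\,d\theta\le C,
\end{equation}
with $C$ independent of the mollification. We bound the inner integral from below on $\Lambda_s$, omitting the index $s$.

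Suppose first that $2\delta\le h_0\le3\delta$ on $J$. Then $0\le\hat h\le\delta$, and the jump coefficient of $V^\theta$ is $[h_0(Y)+\theta\hat h]u\ge\delta u$. The quantity $D_vG$ is non-decreasing in $v\ge0$, and
\begin{align*}
\int_{-1}^1D_vG(Y+\theta Z)\,d\theta&=\frac1Z\int_{Y-Z}^Xdy\int_y^\infty(y+v-\xi)^+G''(\xi)\,d\xi\\
&\ge\frac1Z\int_Y^XG''(\xi)\,d\xi\int_0^Z(v-r)^+dr\\
&\ge\tfrac12[G'(X)-G'(Y)]\,\big[(v^2/Z)\wedge v\big].
\end{align*}
Take $v=\delta u$ and integrate against $\mu_0$. Removing the mollification in \eqref{4.4} by Fatou's lemma gives
\[
\E\int_0^t1_{\Lambda_s}\hat h_sZ_s\Psi_0(\delta/Z_s)\,ds<\infty .
\]
Since $\Psi_0(\hat h/Z)\le(\hat h/\delta)\Psi_0(\delta/Z)$, this proves \eqref{4.3}.

Suppose next that $2\delta\le\sigma\le3\delta$ on $J$. The Brownian coefficient of $V^\theta$ is then at least $\delta$, so
\[
\int_{-1}^1R^\theta(G)\,d\theta\ge\frac{\delta^2}2\int_0^1G''(Y+\theta Z)\,d\theta=\frac{\delta^2}{2}\,\frac{G'(X)-G'(Y)}Z .
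\]
Hence $\E\int_0^t1_{\Lambda_s}(\hat h_s/Z_s)\,ds<\infty$. On $\Lambda_s$ we have $Z\Psi_0(\hat h/Z)\le C\hat h^2/Z\le C\hat h/Z$, and \eqref{4.3} follows again.

\emph{Step 2) No local time is gained away from $\mathscr E$.} Let $w_k$ be the measures associated with the divergent kernel $\rho_0(y)^2/z$, and take $V=Z$. Since $h_0$ is non-decreasing, $R_s(\phi_z)=0$ unless $0<Z_s\le z$. Since $z\Psi_0(r/z)$ is non-increasing in $z$, \eqref{3.7} gives
\[
R_s(\phi_{w_k})\le1_{\{0<Z_s\le1/k\}}\big[C+Z_s\Psi_0(\hat h_s/Z_s)\big].
\]
For rational $r\ge0$ let $T_r=(r+1)\wedge\inf\{s\ge r:X_s\notin J\text{ or }Y_s\notin J\}$. By \eqref{4.3}, dominated convergence and Lemma~\ref{le3.2}(ii), we have $\ell_{T_r}(Z)=\ell_r(Z)$.

The measure $d\ell(Z)$ has no atoms. It is therefore carried by the positive times at which $X$ and $Y$ are continuous and equal. If their common value is in $J$, such a time lies in some interval $(r,T_r)$. Countably many intervals $J$ cover $\R\setminus\mathscr E$. Hence $d\ell(Z)$ is carried by the union of the predictable sets
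\[
\Gamma_a=\{s:X_{s-}=Y_{s-}=a\},\qquad a\in\mathscr E .
\]

\emph{Step 3) No local time is gained on $\mathscr E$.} Fix $a\in\mathscr E$. Subtract the formulas \eqref{3.5} for $X-a$ and $a-X$. The martingale coefficients vanish at $a$, so comparing continuous parts gives
\[
\ell_t(X-a)-\ell_t(a-X)=b(a)\int_0^t1_{\{X_s=a\}}ds .
\]
Under the first alternative in \eqref{4.2}, Lemma~\ref{le3.4}(i) gives $\ell(X-a)=0$. The identity then forces $\ell(a-X)=0$. The second alternative is symmetric. The same conclusions hold for $Y$.

Consider the non-negative semimartingale $W=(X-a)^++(a-Y)^+-Z^+$. Tanaka's formula for $W=W^+$ shows that $\int1_{\{W_-=0\}}dW$ is non-decreasing. Since $W_-=0$ on $\Gamma_a$, so is $\int1_{\Gamma_a}dW$. Expand the three terms of $W$ by \eqref{3.5}. The three stochastic integrands vanish on $\Gamma_a$, and $\ell(X-a)=\ell(a-Y)=0$. The continuous part of $\int1_{\Gamma_a}dW$ is therefore $-\int1_{\Gamma_a}d\ell(Z)$. It is both non-decreasing and non-increasing, so it vanishes. Together with Step~2, this gives $\ell(Z)=0$.
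\end{proof}

In particular, no regularity of $h_0$ beyond continuity is needed when $\mathscr E$ is empty. The same is true when $\int u\,\nu_0(du)<\infty$, because then $z\Psi(r/z)\le Cr$ and both integrals $I_\pm(a)$ diverge.

\begin{corollary}\label{co4.2}
Let $\nu_0(du)=u^{-1-\alpha}du$ with $1<\alpha<2$. Then Theorem~\ref{th4.1} holds with $I_\pm(a)$ replaced by
\[
\int_0^1y^{\alpha-2}|h_0(a\pm y)|^{-\alpha}dy .
\]
In particular, let $1/2\le r\le1$ and $0<p\le1$, and let $c_0,c_1,c_2$ be real constants. The equation
\[
dx(t)=c_0|x(t)|^rdB(t)+\sign(x(t-))|x(t-)|^pdL_0(t)+(c_1x(t)+c_2)dt+dL_1(t)
\]
has a pathwise unique strong solution for every initial value if and only if $p\ge1-1/\alpha$.
\end{corollary}

\begin{proof}
Here $\Psi(\lambda)=C\lambda^\alpha$. By Fubini's theorem,
\[
I_\pm(a)=C\int_0^1\zeta_\pm(r)^{\alpha-1}r^{-1-\alpha}dr=C\int_0^1y^{\alpha-2}\big(|h_0(a\pm y)|^{-\alpha}-1\big)^+dy .
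\]
Since $y^{\alpha-2}$ is integrable at zero, the first claim follows. For the displayed equation $\mathscr E=\{0\}$. The two integrals are equal, and they are infinite exactly when $p\ge1-1/\alpha$.
\end{proof}

Thus the sufficient condition in \cite[Corollary~4.3]{LM} is also necessary whenever the stable term is present.

\begin{remark}\label{re4.3}
The Brownian case of Step~1 does not require the product form of $g_0$. Consider \eqref{2.1} under (2.a,b) and \eqref{3.3}, with $g_0$ non-decreasing in $x$. Suppose $\sigma$ has a Yamada--Watanabe modulus and no zeros. On $J=(x_1,x_2)$ put
\[
h(x)=\int_{U_0}l_0(x,x_1,u)\,l_0(x_2,x_1,u)\,\mu_0(du).
\]
This function is continuous and non-decreasing, and $\int l_0(x,y,u)^2\mu_0(du)\le h(x)-h(y)$ for $y<x$ in $J$. Steps~1 and~2 apply with $[h(X)-h(Y)]/Z$ in place of $Z\Psi_0(\hat h/Z)$. So \eqref{2.1} has a pathwise unique strong solution, with no modulus imposed on $g_0$.
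\end{remark}

\begin{proof}[Proof of Theorem~\ref{th1.1}]
After rescaling $F$, apply Corollary~\ref{co4.2} with $h_0=F$ and $\sigma=b=h_1=0$. At a boundary point of $\{F=0\}$, condition \eqref{4.2} says that at least one of the two one-sided integrals diverges, which is \eqref{1.3}. At an interior point of $\{F=0\}$, condition \eqref{1.3} holds automatically.
\end{proof}

\end{document}
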